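\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{para}{6pt}{6pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof of quasi-split unramified Grothendieck--Serre}
\author{Claude}
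\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius proved that generically trivial torsors under quasi-split reductive groups over unramified regular local rings are trivial. We give a short proof of this theorem, including its semilocal form over a Dedekind base. In place of a fibration into curves, we use one relative curve, cut out by general quadrics through the diagonal after a base change that makes the residue fields infinite. The statement about torsors on curves that finishes the argument also undoes this base change.
\end{abstract}

\maketitle
\tableofcontents

\section{The Grothendieck--Serre conjecture for quasi-split groups}

The following conjecture goes back to Serre \cite{Ser58} and Grothendieck \cite{Gro58}, \cite{Gro68}.

\begin{conj}[Grothendieck--Serre]
Over a regular local ring, every generically trivial torsor under a reductive group scheme is trivial.
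\end{conj}

\v{C}esnavi\v{c}ius established it for quasi-split groups over unramified rings, in the following stronger form \cite[Theorems 9.1 and 9.3]{Ces22}. Our purpose is to give a short proof of his result.

\begin{thm}\label{thm:main}
Let $\cO$ be a Dedekind ring, let $R$ be a regular semilocal ring that is a flat $\cO$-algebra with geometrically regular fibers, and let $K$ be the total ring of fractions of $R$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item A torsor under a quasi-split reductive $R$-group is trivial as soon as it is trivial over $K$.
\item A reductive $R$-group is split as soon as it is split over $K$.
\end{enumerate}
\end{thm}

A regular local ring $(R,\fm)$ of residue characteristic $p$ is \emph{unramified} if it contains a field or if $p\notin\fm^2$. Such a ring satisfies the hypothesis with $\cO$ a prime field or $\bZ_{(p)}$, so Theorem \ref{thm:main} contains \cite[Theorem 1.2]{Ces22}. We deduce both parts from Theorem \ref{thm:borel}: a reductive $R$-group that has a Borel subgroup over $K$ has one over $R$. That statement appears in \cite[Theorem 9.5]{Ces22} for rings containing a field and in \cite{Liu26} in general.

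\begin{pp}[Earlier work]\label{pp:earlier}
The results closest to Theorem \ref{thm:main} are the following.
\begin{enumerate}[label=(\arabic*)]
\item Colliot-Th\'el\`ene and Sansuc treated tori \cite{CTS87}. This is the only case that we use.
\item Fedorov--Panin \cite{FP15} and Panin \cite{Pan20} treated rings containing a field, by the geometric method developed in \cite{CTO92} and \cite{PSV15}.
\item In mixed characteristic, Fedorov treated split groups under additional hypotheses on $R$ \cite{Fed22a}. After \cite{Ces22}, he gave a variant of the proof for quasi-split groups that avoids descending unipotent torsors \cite{Fed22b}.
\item For $R$ as in Theorem \ref{thm:main}, \v{C}esnavi\v{c}ius and Fedorov treated totally isotropic groups \cite{CF23}, and Liu treated all reductive groups \cite{Liu26}. Liu starts from a family of torsors built in \cite{CF23}, whose construction rests in turn on \cite[Proposition 3.6]{Ces22}.
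\item Guo treated quasi-split groups over all regular local rings of dimension two \cite{Guo26}.
\end{enumerate}
\end{pp}

\begin{pp}[The starting observation]
One reduces at once to the case when $R$ is a semilocal ring of a smooth affine $\cO$-scheme $X$ and the torsor reduces to the unipotent radical of a Borel subgroup outside a closed $Z\subset X$ of codimension $\ge2$. The longest part of \cite{Ces22} then fibers a neighborhood of $\Spec R$ into smooth curves so that $Z$ becomes finite over the base. The difficulty has three sources: the closed points of $\Spec R$ may have residue fields that are inseparable over those of $\cO$, they may fail to specialize into the closed fibers of $X$, and the residue fields of $\cO$ may be finite.

What is used afterwards, however, is only the pullback of the fibration to $R$. This is a smooth curve in $X_R$ that contains the diagonal section and meets $Z_R$ in an $R$-finite scheme. We construct such a curve directly. In each closed fiber of $X_R$ the diagonal is a single \emph{rational} point, so the first two difficulties do not arise. To remove the third, we work over the Nagata ring $R(u)$, whose residue fields are infinite. Returning to $R$ needs no further tool: a torsor that is trivial over $R(u)$ is trivial on the curve $\bP^1_R$ outside an $R$-finite subscheme, and this is the situation that we must handle in any case.

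Cutting by general hypersurfaces through a point is classical \cite[Expos\'e XI]{SGA4}. Panin and Gaidai-Turlov \cite[Theorem 4.1]{PG26}, adapting \cite[Lemma 10.1]{OP01}, use quadrics through the diagonal to build finite maps to affine space. They need a fiberwise dense compactification, and they undo the extension of residue fields by Springer's theorem on quadratic forms. Our quadrics only have to avoid the boundary of $Z$, so any affine embedding of $X$ will do.
\end{pp}

\begin{pp}[The steps of the proof]
Apart from the change just described, the plan is that of \cite{Ces22}. We prove every step and quote no lemma from there.
\begin{enumerate}[label=(\arabic*)]
\item In \S\ref{sec:groups}, we pass to simply connected groups and produce $Z$. The use of a Borel subgroup to reach codimension two comes from \cite{Fed22a} and \cite{Ces22}.
\item In \S\ref{sec:curve}, we construct the curve by a dimension count.
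\item In \S\S\ref{sec:descent}--\ref{sec:line}, we move the torsor to the affine line and trivialize it there. These sections are short versions of known arguments, whose sources we indicate as we go.
\item In \S\ref{sec:end}, we apply the outcome twice, over $R(u)$ and then over $R$.
\end{enumerate}
Compared with \cite{Ces22}, we do not need the Gabber--Gros--Suwa presentation theorem, Bertini theorems over finite fields, weighted blowups, or an enlargement of $\Spec\cO$. Nor do we need the Dedekind case of the conjecture, Moret-Bailly's patching theorem, the affineness of $\mathrm{GL}_n/G$, or Gille's results on torsors over $\bA^1$ and on Whitehead groups.
\end{pp}

\begin{pp}[Conventions and inputs]\label{pp:inputs}
Cohomology is fppf cohomology, which agrees with \'etale cohomology for smooth groups. The \emph{residue fields} of a semilocal ring are those at its maximal ideals. A reductive group over such a ring is \emph{quasi-split} if it has a Borel subgroup. A \emph{smooth $A$-curve} is a smooth quasi-projective $A$-scheme of pure relative dimension $1$. A torsor \emph{reduces to} a subgroup if it is induced from a torsor under that subgroup.

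Besides foundational material and the group theory recalled in \S\ref{pp:standard}, we use three theorems.
\begin{enumerate}[label=(\Roman*)]
\item\label{in:popescu} A flat map of Noetherian rings with geometrically regular fibers is a filtered colimit of smooth maps (Popescu; see \cite[Tag 07GC]{SP}).
\item\label{in:brauer} For a regular domain, $H^2(-,\bG_m)$ injects into the Brauer group of the fraction field \cite[Corollaire 1.8]{Gro68}.
\item\label{in:tori} Over a regular semilocal domain, generically trivial torsors under tori are trivial \cite[Theorem 4.1]{CTS87}.
\end{enumerate}
\end{pp}

\section{Passing to simply connected groups and their unipotent subgroups}\label{sec:groups}

The geometric argument concerns only the following groups.

\begin{pp}[Standard groups]\label{pp:standard}
Let $\mathbf G$ be a pinned, split, semisimple, simply connected $\bZ$-group, and let $\Gamma$ be its finite group of pinned automorphisms. Twisting $\mathbf G$ by a $\Gamma$-torsor $P$ over a scheme $S$ gives an $S$-group $G$ with a maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. We call such a $G$ \emph{standard}, and we regard $P$, hence also these subgroups, as part of the data. Standard groups have the following properties.
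\begin{enumerate}[label=(\alph*)]
\item\label{st:T} The group $\Gamma$ permutes the simple coroots and the fundamental coweights. Hence $T$ and its image $T^\ad\subset G^\ad$ are both isomorphic to $\Res_{S'/S}\bG_m$, where the finite \'etale $S$-scheme $S'$ is the twist by $P$ of the set of simple roots.
\item\label{st:U} The heights of the roots define a finite central filtration $U=U_1\supset U_2\supset\dotsb$ whose graded pieces are vector groups, and likewise for $U^-$. Hence $U$-torsors over affine $S$-schemes are trivial, and points of $U$ and $U^-$ extend along closed immersions of affine $S$-schemes.
\item\label{st:gen} For a field $F$ over $S$, the subgroups $U(F)$ and $U^-(F)$ generate $G(F)$. This classical result of Chevalley and Steinberg reduces, by the Bruhat decomposition and \ref{st:T}, to matrix identities in $\mathrm{SL}_2$ and $\mathrm{SU}_3$; see \cite[Lemma 64]{Ste68} and \cite{Tit78}.
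\end{enumerate}
\end{pp}

Standard groups suffice for finding Borel subgroups in arbitrary reductive groups.

\begin{prop}\label{prop:sc}
For a regular semilocal domain $R$ with fraction field $K$ and a reductive $R$-group $H$ such that $H_K$ is quasi-split, the scheme of Borel subgroups of $H$ is isomorphic to $E/B$ for some standard $R$-group $G$ and some generically trivial $G$-torsor $E$.
\end{prop}

\begin{proof}
Take $\mathbf G$ of the same Dynkin type as $H$. The automorphism group of $\mathbf G^\ad$ is $\mathbf G^\ad\rtimes\Gamma$ \cite[Expos\'e XXIV, Th\'eor\`eme 1.3]{SGA3}, so $H^\ad$ is the twist of $G^\ad$ by a $G^\ad$-torsor $E'$ for some standard $G$. The scheme of Borel subgroups of $H$ is then $E'/B^\ad$. It has a $K$-point, and $H^1(K,B^\ad)$ is trivial by \S\ref{pp:standard}\,\ref{st:T}--\ref{st:U}, so $E'_K$ is trivial.

Let $\mu$ be the center of $G$. The obstruction to lifting $E'$ to a $G$-torsor lies in $H^2(R,\mu)$ and vanishes over $K$. Since $S'$ is semilocal, $H^1(R,T^\ad)=\mathrm{Pic}(S')=0$. Thus the sequence $1\to\mu\to T\to T^\ad\to1$ and \S\ref{pp:inputs}\,\ref{in:brauer} give injections
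\[
H^2(R,\mu)\hookrightarrow H^2(R,T)=H^2(S',\bG_m)\hookrightarrow H^2(S'_K,\bG_m).
\]
The obstruction therefore vanishes. A lift $E$ satisfies $E/B=E'/B^\ad$, and $E_K$ is trivial because $H^1(K,B)$ is trivial too.
\end{proof}

\begin{lem}\label{lem:U}
For a regular, integral, Noetherian scheme $S$ and a standard $S$-group $G$ with $\mathrm{Pic}(S')=0$, every generically trivial $G$-torsor $E$ reduces to $U$ outside a closed subset of codimension $\ge2$.
\end{lem}

\begin{proof}
Since $E/B$ is proper over $S$, a generic section of it extends to an open $V\subset S$ that contains all points of codimension $1$. So $E|_V$ reduces to $B$. It reduces further to $U$ because $H^1(V,T)=\mathrm{Pic}(S'_V)$, which is a quotient of $\mathrm{Pic}(S')$ by the regularity of $S'$.
\end{proof}

\section{Cutting out a smooth relative curve by quadrics}\label{sec:curve}

The next lemma takes the place of the fibration constructed in \cite[\S3 and Proposition 4.1]{Ces22}. As there, codimension two is needed in order to bound the boundary of $Z$.

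\begin{lem}\label{lem:quadrics}
Suppose given
\begin{itemize}
\item a Dedekind domain $\cO$ and a smooth affine $\cO$-scheme $X$ of pure relative dimension $d\ge1$;
\item a closed subscheme $Z\subset X$ of codimension $\ge2$;
\item a Noetherian semilocal $\cO$-algebra $A$ with infinite residue fields and a point $x\in X(A)$.
\end{itemize}
Then $x$ lies on a locally closed smooth $A$-curve $C\subset X_A$ such that $C\cap Z_A$ is $A$-finite.
\end{lem}

\begin{proof}
Embed $X$ as a closed subscheme of $\bA^N_\cO$, let $\ov Z$ be the schematic closure of $Z$ in $\bP^N_\cO$, and put $D=\ov Z\setminus Z$. We claim that the fibers of $D$ over $\cO$ have dimension $\le d-2$. Let $Y$ be an irreducible component of $Z$, with its reduced structure. If $Y$ dominates $\Spec\cO$, then $\ov Y$ is flat and projective with generic fiber of dimension $\le d-2$, so all its fibers obey this bound. Otherwise $Y$ lies in a closed fiber of $X$ without being a component of it, so $\dim Y\le d-1$ and $\dim(\ov Y\setminus Y)\le d-2$. This proves the claim. If $d=1$, then $D$ is empty, $Z$ is finite, and $C=X_A$ works. So assume that $d\ge2$.

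Translate the coordinates $t_1,\dotsc,t_N$ of $\bA^N_A$ so that $x$ is the origin. Let $L$ be the free $A$-module of polynomials of degree $\le2$ without constant term. We view its elements as equations of quadrics in $\bP^N_A$. Fix a residue field $k$ of $A$, and consider the following conditions on a tuple $q=(q_1,\dotsc,q_{d-1})\in L_{\ov k}^{d-1}$.
\begin{enumerate}[label=(\roman*)]
\item \emph{The $q_i$ have a common zero on $D_{\ov k}$.} Vanishing at a given point at infinity has codimension $d-1$, which exceeds $\dim D_{\ov k}$.
\item \emph{The $dq_i$ are linearly dependent on the tangent space of $X_{\ov k}$ at $x$.} The linear parts of the $q_i$ are arbitrary, and the $(d-1)\times d$ matrices of rank $<d-1$ have codimension $2$. So this condition has codimension $2$.
\item \emph{The $q_i$ have a common zero $y\ne x$ on $X_{\ov k}$, and the $dq_i$ are linearly dependent on the tangent space of $X_{\ov k}$ at $y$.} Some $t_j$ is nonzero at $y$, and $L$ contains the products of $t_j$ with all polynomials of degree $\le1$, so $L_{\ov k}$ surjects onto $\sO_{X_{\ov k},y}/\fm_y^2$. For a given $y$, the condition therefore has codimension $(d-1)+2$, which exceeds $\dim X_{\ov k}$.
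\end{enumerate}
Each condition thus holds only within a proper closed subset of $L_{\ov k}^{d-1}$. As $k$ is infinite, some tuple in $L_k^{d-1}$ satisfies none of them. Choose one for each $k$, lift them simultaneously to a $q\in L^{d-1}$, and let $Q\subset\bP^N_A$ be the intersection of the resulting quadrics.

Let $C\subset X_A\cap Q$ be the open where the $dq_i$ are linearly independent in $\Omega^1_{X_A/A}$. It is a smooth $A$-curve by the Jacobian criterion. By the choice of $q$, it contains the closed points of the section $x$ and the closed points of the projective $A$-scheme $\ov Z_A\cap Q$. Hence it contains both of these schemes. In particular,
\[
C\cap Z_A=Z_A\cap Q=\ov Z_A\cap Q
\]
is both affine and projective over $A$, so it is finite.
\end{proof}

A finite \'etale cover makes the group constant along this curve; compare \cite[Proposition 5.1]{PSV15} and \cite[Lemma 5.1]{Ces22}.

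\begin{prop}\label{prop:lift}
In the setting of Lemma \ref{lem:quadrics}, let $G$ be a standard $X$-group and let $E$ be a $G$-torsor that reduces to $U$ outside $Z$. There are a smooth $A$-curve $C$, a section $s\in C(A)$, and an $x^*G$-torsor $\sE$ over $C$ such that $s^*\sE\cong x^*E$ and $\sE$ reduces to $x^*U$ outside an $A$-finite closed subscheme.
\end{prop}

\begin{proof}
Let $C_0$ be the curve of Lemma \ref{lem:quadrics}, and let $\pi\colon C_0\to X$ be the projection. Let $C$ be the finite \'etale $C_0$-scheme of $\Gamma$-torsor isomorphisms between $\pi^*P$ and $(x^*P)_{C_0}$. The identity of $x^*P$ lifts $x$ to an $s\in C(A)$. Over $C$, the universal isomorphism identifies the pullback of $U\subset G$ with the base change of $x^*U\subset x^*G$, and this identification is the identity along $s$. We may therefore take for $\sE$ the pullback of $E$.
\end{proof}

\section{From a smooth relative curve to the affine line}\label{sec:descent}

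In this section and the next, $A$ is any Noetherian semilocal ring; its residue fields may be finite. We first find an \'etale coordinate that embeds a given finite subscheme of a curve into $\bA^1_A$. Over a finite field the line may have too few points for this, and the cover that removes the obstruction is due to Panin; see \cite[Lemmas 6.1 and 6.3]{Ces22} and the references there.

\begin{lem}\label{lem:coordinate}
For a smooth $A$-curve $C$, an $A$-finite closed subscheme $Z\subset C$, and an $s\in Z(A)$, there are
\begin{enumerate}[label={\upshape(\roman*)}]
\item an affine scheme $C'$, \'etale over $C$, to which $s$ lifts;
\item an \'etale $A$-morphism $t\colon C'\to\bA^1_A$ and an $A$-finite closed subscheme $Z_0\subset\bA^1_A$
\end{enumerate}
such that $t^{-1}(Z_0)$ equals $Z\times_CC'$ and maps isomorphically onto $Z_0$.
\end{lem}

\begin{proof}
Let $z_1,\dotsc,z_m$ be the closed points of $Z$. Since $C$ is quasi-projective, every open neighborhood of $Z$ contains an affine one. So we may keep $C$ affine while shrinking it around $Z$.

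Fix an $n\ge3$ such that over each finite residue field of $A$ there are at least $m$ monic irreducible polynomials of every degree $\ge n-1$. Choose monic separable $\varphi_i\in k(z_i)[y]$ of degree $n$, divisible by $y$ if $z_i$ lies on $s$. When $k(z_i)$ is finite, require in addition that $\varphi_i/y$ be irreducible if $z_i$ lies on $s$, and that $\varphi_i$ be irreducible otherwise. By the Chinese remainder theorem, the $\varphi_i$ lift to a monic $\varphi\in\sO(C)[y]$ whose constant term vanishes along $s$. Invert the discriminant of $\varphi$, replace $C$ by its finite \'etale cover $\{\varphi=0\}$, replace $Z$ by its preimage, and lift $s$ by $y=0$. Now, for each finite residue field $k$ of $A$, the fiber $Z_k$ consists of one rational point and at most $m$ points of degree $\ge n-1$.

Let $I\subset\sO(C)$ be the ideal of $Z$, and consider the finite $A$-algebra $W=\sO(C)/I^2$. We claim that, for every residue field $k$ of $A$, the $k$-algebra $W_k$ is generated by one element. If $k$ is finite, then $W_k$ has one factor $\ell[\varepsilon]/(\varepsilon^e)$ for each point of $Z_k$, where $\ell$ is the residue field of the point. This factor is isomorphic to $k[t]/(h^e)$ for any monic irreducible $h$ of degree $[\ell:k]$. By the choice of $n$, we may take distinct $h$ for distinct points, and the claim follows. If $k$ is infinite, then $W_{\ov k}$ is a product of algebras $\ov k[\varepsilon]/(\varepsilon^e)$, so it has a generator. The generators form an open subscheme of the affine space underlying $W_k$, and this nonempty open has a $k$-point.

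Lift these generators to a $t\in\sO(C)$. By Nakayama's lemma, $A[t]\to W$ is surjective. Hence $t$ maps $Z$ isomorphically onto a closed subscheme $Z_0\subset\bA^1_A$, and $dt$ generates $\Omega^1_{C/A}|_Z=\Omega^1_{W/A}|_Z$. After shrinking $C$, the map $t$ is therefore \'etale. Then $Z$ is a section of the separated \'etale map $t^{-1}(Z_0)\to Z_0$, so it is open and closed in $t^{-1}(Z_0)$. We shrink $C$ once more to remove its complement.
\end{proof}

The following descent argument is that of \cite[Lemma 7.2 and Proposition 7.4]{Ces22}. Since $t$ is \'etale, ordinary \'etale excision and descent suffice for it.

\begin{prop}\label{prop:descent}
Let $G$ be a standard $A$-group, let $C$ be a smooth $A$-curve with a section $s$, and let $\sE$ be a $G$-torsor over $C$ that reduces to $U$ outside an $A$-finite closed subscheme $Z$. Then $s^*\sE$ is the pullback, along a section of $\bA^1_A$, of a $G$-torsor $\sF$ over $\bA^1_A$ that is trivial over $A[t,1/f]$ for some monic $f\in A[t]$.
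\end{prop}

\begin{proof}
Enlarge $Z$ so that it contains $s$. By Lemma \ref{lem:coordinate}, we may assume that $C$ is affine and that there is an \'etale $t\colon C\to\bA^1_A$ with $Z=t^{-1}(Z_0)\cong Z_0$. Put $V=\bA^1_A\setminus Z_0$ and $V'=C\setminus Z$. For a vector group $N$ over $A$ and $i\ge1$, pullback gives an isomorphism
\begin{equation}\label{eq:excision}
H^i(V,N)\cong H^{i+1}_{Z_0}(\bA^1_A,N)\cong H^{i+1}_Z(C,N)\cong H^i(V',N).\tag{$*$}
\end{equation}
The outer identifications hold because $\bA^1_A$ and $C$ are affine, and the middle one is excision in \'etale cohomology \cite[Chapter III, Proposition 1.27]{Mil80}.

Let $F'$ be a $U$-torsor over $V'$ that induces $\sE|_{V'}$. We show by induction on $j$ that $F'/U_j$ is the pullback of a $U/U_j$-torsor $F_j$ over $V$, the case $j=1$ being trivial. The group $N=U_j/U_{j+1}$ is central in $U/U_{j+1}$, so the obstruction to lifting $F_j$ to a $U/U_{j+1}$-torsor lies in $H^2(V,N)$ \cite[Chapitre IV, \S4.2]{Gir71}. It vanishes over $V'$, so by \eqref{eq:excision} a lift exists. Over $V'$, this lift differs from $F'/U_{j+1}$ by the action of a class in $H^1(V',N)$. By \eqref{eq:excision} again, that class comes from $V$, and we obtain $F_{j+1}$ by correcting the lift with it.

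Thus $F'$ descends to a $U$-torsor over $V$. The induced $G$-torsor glues with $\sE$ to a $G$-torsor $\sF$ over $\bA^1_A$. Indeed, $C\times_{\bA^1_A}C$ is the union of two opens, the diagonal and $V'\times_VV'$, so an identification over $V'$ amounts to a descent datum for the \'etale cover $C\sqcup V\to\bA^1_A$. The pullback of $\sF$ along $t\circ s$ is $s^*\sE$. Finally, some monic $f$ vanishes on the $A$-finite scheme $Z_0$. Over the affine scheme $\Spec A[t,1/f]\subset V$, the torsor $\sF$ reduces to $U$, so it is trivial.
\end{proof}

\section{Trivializing torsors over the affine line}\label{sec:line}

It remains to prove an analogue of Horrocks' theorem \cite{Hor64}. As in \cite{PSV15} and \cite[Proposition 8.4]{Ces22}, we use unipotent elements to find an extension to $\bP^1_A$ with trivial closed fibers. We then conclude by deformation theory, in the spirit of \cite[Proposition 3.1]{CF23}.

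\begin{prop}\label{prop:horrocks}
For a standard $A$-group $G$, a $G$-torsor $\sF$ over $\bA^1_A$ that is trivial over $A[t,1/f]$ for some monic $f$ is trivial.
\end{prop}

\begin{proof}
Let $\Lambda$ be the localization of $A[t]$ at the set of monic polynomials, choose an $e\in\sF(\Lambda)$, and let $k$ range over the residue fields of $A$. The torsor $\sF|_{\bA^1_k}$ is generically trivial, and $\mathrm{Pic}(\bA^1_{k'})=0$ for every finite \'etale $k$-algebra $k'$. By Lemma \ref{lem:U}, this torsor reduces to $U$ on all of $\bA^1_k$, so it has a section $e_k$.

The map $\Lambda\to\prod_kk(t)$ is surjective: write the given fractions with monic denominators of the same degree and lift the coefficients. By \S\ref{pp:standard}\,\ref{st:U}--\ref{st:gen}, the map $G(\Lambda)\to\prod_kG(k(t))$ is then surjective too. After translating $e$, we may therefore assume that $e=e_k$ over $k(t)$ for every $k$. After changing $f$, we may also assume that $e$ is defined over $A[t,1/f]$. The $A$-finite scheme $\{f=0\}\subset\bA^1_A$ is closed in $\bP^1_A$, and we use $e$ to glue $\sF$ with the trivial torsor over its complement. We obtain a torsor $\ov\sF$ over $\bP^1_A$ in which $e$ extends across $\infty$. Over $\bP^1_k$, the sections $e$ and $e_k$ glue to a global section.

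Consider the functor on $A$-algebras
\[
M(A')=\{\sigma\in\ov\sF(\bP^1_{A'})\ :\ \sigma(\infty)=e(\infty)\}.
\]
Since $\ov\sF$ is quasi-projective over $A$, the theory of Hilbert schemes represents $M$ by a scheme locally of finite type over $A$ \cite[\S4.c]{Gro61}. The map $M\to\Spec A$ is a monomorphism because $G$ is affine, so that $G(\bP^1_{A'})=G(A')$. It is also smooth. Indeed, the obstruction to lifting a section across a square-zero ideal $J\subset A'$ lies in
\[
H^1\bigl(\bP^1_{A'/J},\ \mathrm{Lie}(G)\otimes_AJ\otimes_{A'/J}\sO\bigr)=0,
\]
and the value of a lift at $\infty$ can be corrected by an element of $\ker(G(A')\to G(A'/J))$. A smooth monomorphism is an open immersion, and we have seen that $M(k)\neq\emptyset$ for every $k$. Hence $M=\Spec A$, and $\ov\sF$ has a section.
\end{proof}

Propositions \ref{prop:descent} and \ref{prop:horrocks} combine to the following statement. For a related result about general reductive groups, see \cite[Theorem 4.5]{Ces22b}.

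\begin{cor}\label{cor:curve}
For a Noetherian semilocal ring $A$, a standard $A$-group $G$, a smooth $A$-curve $C$, and a $G$-torsor $\sE$ over $C$ that reduces to $U$ outside an $A$-finite closed subscheme, $s^*\sE$ is trivial for every $s\in C(A)$. \qed
\end{cor}

\section{The proof of the main theorem}\label{sec:end}

Let $\cO$, $R$, and $K$ be as in Theorem \ref{thm:main}. Working on each connected component, we assume that $\cO$ and $R$ are domains. We begin with standard groups, for which we use Corollary \ref{cor:curve} twice.

\begin{prop}\label{prop:standard}
For a standard $R$-group $G$, every generically trivial $G$-torsor $E$ is trivial.
\end{prop}

\begin{proof}
The torsor $E$ is trivial over $R[1/r]$ for some $r\ne0$. By \S\ref{pp:inputs}\,\ref{in:popescu}, the torsors $P$ and $E$, the element $r$, and the trivialization descend to a connected smooth affine $\cO$-scheme $X$. We may replace $R$ by the semilocal ring of $X$ at the images of the closed points of $\Spec R$. By Lemma \ref{lem:U}, the torsor $E$ reduces to $U$ outside a closed subset of $\Spec R$ of codimension $\ge2$. Let $Z$ be the closure of this subset in $X$. After shrinking $X$ around $\Spec R$, the reduction extends to $X\setminus Z$. If $X$ has relative dimension $0$, then $Z$ is empty and $E$ is trivial. So assume that the relative dimension is positive.

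Let $A=R(u)$ be the localization of $R[u]$ at the set of polynomials whose coefficients generate the unit ideal. This Noetherian ring is semilocal, and its residue fields are the infinite fields $k(u)$, where $k$ ranges over the residue fields of $R$. Proposition \ref{prop:lift}, applied to the natural point $x\in X(A)$, and Corollary \ref{cor:curve} show that $E_A$ is trivial.

Hence $E$ is trivial over $R[u,1/f]$ for some $f$ whose coefficients generate the unit ideal. The complement of $\Spec R[u,1/f]$ in $\bP^1_R$ is projective with finite fibers, so it is $R$-finite. Corollary \ref{cor:curve}, applied now over $R$ to the pullback of $E$ to $\bP^1_R$, shows that $E$ is trivial.
\end{proof}

\begin{thm}\label{thm:borel}
A reductive $R$-group that has a Borel subgroup over $K$ has one over $R$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sc}, its scheme of Borel subgroups is $E/B$ for a generically trivial torsor $E$ under a standard group. By Proposition \ref{prop:standard}, this scheme has an $R$-point.
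\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $G$ be a reductive $R$-group with a Borel subgroup $B$, let $U$ be the unipotent radical of $B$, and let $E$ be a generically trivial $G$-torsor. The twist of $G$ by $E$ is quasi-split over $K$, and its scheme of Borel subgroups is $E/B$. By Theorem \ref{thm:borel}, this scheme has an $R$-point, whose preimage $F\subset E$ is a $B$-torsor. Since $E_K\cong G_K$ and $G(K)\to(G/B)(K)$ is surjective \cite[Proposition 20.5]{Bor91}, the torsor $F$ has a $K$-point. By \S\ref{pp:inputs}\,\ref{in:tori}, the torsor $F/U$ under the torus $B/U$ has an $R$-point. The preimage of this point in $F$ is a $U$-torsor. It is trivial because $U$ is an iterated extension of vector groups \cite[Expos\'e XXVI, Proposition 2.1]{SGA3}. Thus $E(R)\ne\emptyset$.

(b) Let $H$ be a reductive $R$-group with $H_K$ split. By Theorem \ref{thm:borel}, it has a Borel subgroup $B$, and $B$ contains a maximal torus $T$ \cite[Expos\'e XXVI, Corollaire 2.3]{SGA3}. The Borel subgroups of $H_K$ are conjugate under $H(K)$, so $T_K$, which is isomorphic to the quotient of $B_K$ by its unipotent radical, is split. Since $R$ is normal, $T$ splits over a finite \'etale cover \cite[Expos\'e X, Th\'eor\`eme 5.16]{SGA3}, and the absolute Galois group of $K$ surjects onto $\pi_1(\Spec R)$. Hence $T$ is split. Its root spaces are line bundles over the connected semilocal scheme $\Spec R$, so they are free, and $H$ is split.
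\end{proof}

\end{document}
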